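\documentclass{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\one}{{\mathbf 1}}

\title{Short orbits and positive algebraic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roberts and Vivaldi proposed testing a rational map for integrability by
reducing it modulo primes and comparing the lengths of its orbits with the
Hasse--Weil bound. We show that passing this test implies neither the
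existence of an integral nor the vanishing of algebraic entropy. A symplectic
monomial map of the plane passes it over every finite field
(Theorem~\ref{Tplane}). In dimension three, no refinement of the test that
uses only cycle structures over the rings $\Z/m$ can succeed: there is a
polynomial automorphism with entropy $\log 2$ and Zariski dense orbits that
is conjugate to a translation modulo every integer (Theorem~\ref{Tspace}).
In higher dimensions the logarithm of every Perron number is the entropy of
an automorphism with these cycle structures. Dimension three is optimal,
since the entropy of a polynomial automorphism of the plane can be recovered
from its cycle structures modulo primes (Theorem~\ref{Trecover}).
\end{abstract}
\maketitle

\section{Introduction}

\subsection{An arithmetic test for integrability}
Suppose that a birational map of the plane has infinite order and preserves
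a nonconstant rational function. The components of a general level set then
have genus at most one, and a smooth curve of genus at most one has no more
than $q+1+2\sqrt q$ points over $\F_q$. Roberts and Vivaldi \cite{RV1} turned
this observation into an experiment: reduce the map modulo primes and look
for orbits that are too long to fit on such curves. In the families they
examined, integrable and nonintegrable maps behave very differently, and
their method is now one of the standard detectors of discrete integrability,
alongside the algebraic entropy of Bellon and Viallet \cite{BV}; see
\cite{GHRV}.

Long orbits are evidence against integrability. Using short orbits as
evidence \emph{for} it requires a converse.

\begin{question}\label{Qmain}
If all orbits of a birational map over $\Q$ obey the Hasse--Weil bound modulo
every prime, must the map have an integral, or at least zero algebraic
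entropy? Failing that, can the vanishing of entropy be read from the complete
cycle structures of the reductions?
\end{question}

This formulation is ours. We have not seen the converse printed as a formal
conjecture, nor have we seen it proved or refuted. We answer both parts in
the negative.

\subsection{Monomial maps}
The multiplicative group of $\F_q$ is cyclic, so a monomial map over $\F_q$
is an integer matrix acting modulo $q-1$. A hyperbolic matrix in
$\mathrm{SL}_2(\Z)$ has exponentially growing powers, while its order modulo
$m$ is at most linear in $m$. With a suitable matrix this settles the first
part of Question~\ref{Qmain}, in the plane and over all finite fields at
once. The map is
\begin{equation}\label{Emono}
g(x,y)=(x^{11}y^8,\;x^4y^3).
\end{equation}

\subsection{Maps that imitate a translation}
One could hope to expose $g$ by finer statistics, such as the number of its
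short cycles. No such remedy is available for
\begin{equation}\label{Emain}
f(x,y,z)=\bigl(x+1,\;y+(2x+1)(z+2xy^2),\;z+2xy^2\bigr).
\end{equation}
This polynomial automorphism has entropy $\log2$ and no integral. Yet for
every $m$, every one of its orbits in $(\Z/m)^3$ has exactly $m$ points, just
as for the translation $(x+1,y,z)$. The monomial $y^2$ can be replaced by a
monomial map in several variables. That map determines the entropy
(Theorem~\ref{Tentropy}) and has no effect on the cycle structures
(Theorem~\ref{Tcycles}).

The proofs are elementary, and the results have two limits. The statement
about \eqref{Emain} concerns the rings $\Z/m$ and not extensions of $\F_p$.
Also, we do not decide whether a H\'enon map can pass the original test.
Both points return in Section~\ref{Squestions}.

\section{Definitions}

\subsection{Degree and entropy}
The \emph{degree} of a rational self-map of $\A^n$ is the common degree of the
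homogeneous polynomials, without common factor, that define its extension to
projective space. For a polynomial map this is the largest total degree of a
component.

\begin{definition}
The \emph{algebraic entropy} of a dominant rational map $f$ is
$h(f)=\lim_{N\to\infty}\frac1N\log\deg f^N$. An \emph{integral} of $f$ is a
nonconstant rational function $I$ with $I\circ f=I$.
\end{definition}

We exclude integrals by exhibiting dense orbits.

\begin{lemma}\label{Lintegral}
Let $f$ be an automorphism of an irreducible variety. The Zariski closure $W$
of a forward orbit satisfies $f(W)=W$, so $f$ permutes the irreducible
components of $W$. If some forward orbit is Zariski dense, then $f$ has no
integral.
\end{lemma}
\begin{proof}
The descending chain of closed sets $W\supseteq f(W)\supseteq\cdots$
stabilizes, and $f$ is bijective, so $f(W)=W$. If $I\circ f=I$, then the open
set on which $I$ is defined, as a map to the projective line, is
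$f$-invariant. A dense orbit meets this set and therefore lies in it. Thus
$I$ is constant on a dense set.
\end{proof}

\subsection{Reductions}
A polynomial map with integer coefficients acts on $R^n$ for every commutative
ring $R$. If its inverse is also a polynomial map with integer coefficients,
the action is a permutation. For finite $R$, the \emph{cycle structure} of
this permutation is the list of its cycle lengths, with multiplicities.

\begin{definition}
A map \emph{passes the Hasse--Weil test over $\F_q$} if none of its forward
orbits in $\F_q^n$ has more than $q+1+2\sqrt q$ points.
\end{definition}

\subsection{Monomial maps and shears}
For a $d$-by-$d$ integer matrix $A=(a_{ij})$ and $y=(y_1,\dots,y_d)$, let $y^A$
be the vector whose $i$th entry is $\prod_j y_j^{a_{ij}}$. When $A$ is
nonnegative, define shears of $\A^d\times\A^d$ by
$$K(t)(y,z)=(y,\;z+t\,y^A),\qquad D(t)(y,z)=(y+tz,\;z).$$
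Their inverses are $K(-t)$ and $D(-t)$.

\begin{definition}\label{DfA}
The automorphism $f_A$ of $\A^{2d+1}$ is
$$f_A(x,y,z)=\bigl(x+1,\;D(2x+1)\,K(2x)(y,z)\bigr).$$
\end{definition}

Both $f_A$ and its inverse have integer coefficients, and the Jacobian
determinant of $f_A$ is $1$. The matrix $A=(2)$ gives \eqref{Emain}.

\section{Existing literature}

\subsection{Detecting integrability}
The test of \cite{RV1} is developed further in \cite{RJV} and \cite{JRV}.
A model for the orbit statistics of reversible nonintegrable maps is given in
\cite{RV2}. A different arithmetic test, due to Halburd \cite{Hb}, measures
the growth of heights along rational orbits. Hu \cite{Hu} has shown that zero
entropy forces polynomial growth of degrees, and Hu and Song \cite{HS} that it
forces polynomial growth of heights. The orbits in Theorem~\ref{Tdense} have
exponentially growing logarithmic heights, so the two arithmetic tests
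disagree on our examples.

Lower bounds for the size of an orbit modulo $p$ are studied in \cite{Si} and
\cite{AG}. Xie \cite{X} proved that the entropy of the reduction modulo $p$,
regarded as a \emph{rational map}, tends to the entropy in characteristic zero
as $p\to\infty$. Our concern is with the information that remains when the
reduction is regarded only as a \emph{permutation}.

\subsection{Sources of the ingredients}
Hasselblatt and Propp \cite[Theorem 6.2]{HP} proved that the algebraic entropy
of the monomial map of a nonsingular integer matrix is the logarithm of the
spectral radius of the matrix. They also gave a birational monomial map in
dimension three whose entropy differs from that of its inverse
\cite[Example 7.2]{HP}. A permutation and its inverse have the same cycle
structure, so their example already shows that cycle structures cannot
determine the \emph{value} of the entropy. Both of those entropies are
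positive, however, and Question~\ref{Qmain} is about vanishing.

Linear bounds for the periods of toral automorphisms modulo $m$ are classical
\cite{PV,DF}, and Lemma~\ref{Lorder} is a variant of the bound of Dyson and
Falk. The alternation of shears in Definition~\ref{DfA} is the leapfrog method
of numerical analysis \cite{HLW}, here with a step size that keeps increasing.
The principle that an orbit of a reversible map closes up after meeting two
symmetry sets goes back at least to DeVogelaere \cite{DV}. Lemma~\ref{Lcurve}
is a version with varying coefficients of the fact that H\'enon maps have no
invariant algebraic curves \cite{BS}.

\section{Examples}

\begin{example}\label{Xmono}
The matrix of the map $g$ in \eqref{Emono} is
$$B=\begin{pmatrix}11&8\\4&3\end{pmatrix}
=\begin{pmatrix}3&2\\1&1\end{pmatrix}^{2}.$$
It has determinant $1$ and eigenvalues $7\pm4\sqrt3$. Hence $g$ is an
automorphism of the torus $xy\neq0$ and preserves the form
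$dx\wedge dy/(xy)$. Modulo $4$ we have $B=-I$, and modulo $3$ the matrix $B$ is
unipotent. Therefore $B^6=I$ modulo $12$, and $g^6$ fixes every point of
$(\F_{13}^\times)^2$.
\end{example}

\begin{example}
Under the map \eqref{Emain},
$$(0,1,1)\mapsto(1,2,1)\mapsto(2,29,9)\mapsto(3,16894,3373)\mapsto\cdots.$$
The point $(2,29,9)$ is congruent to $(0,1,1)$ modulo $2$, the next point is
congruent to $(0,1,1)$ modulo $3$, and the pattern continues. The degrees of
the iterates are $1,4,10,22,46,\dots$.
\end{example}

\begin{example}
Invertibility is what gives Question~\ref{Qmain} its content. The map
$(x,y)\mapsto(x+1,xy^2+1)$ has positive entropy and only one cycle modulo $p$,
of length $p$, because it forgets $y$ whenever $x=0$.
\end{example}

\section{Orbit lengths}

\subsection{Monomial maps over finite fields}
\begin{lemma}\label{Lorder}
Let $B$ be the square of a matrix in $\mathrm{SL}_2(\Z)$, and suppose that
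$B\equiv I\pmod2$. For every $m\ge1$, the order of $B$ modulo $m$ is at most
$m$.
\end{lemma}
\begin{proof}
Write $B=C^2$ with $\det C=1$. Let $\ell$ be an odd prime, and let
$\alpha,\alpha^{-1}$ be the eigenvalues of $C$ modulo $\ell$. Suppose first
that they are distinct. Then $C$ is diagonalizable over $\F_{\ell^2}$, and
$\alpha^\ell$ equals $\alpha$ or $\alpha^{-1}$. So the order of $B$ modulo
$\ell$ divides $(\ell-1)/2$ or $(\ell+1)/2$. If the eigenvalues coincide, then
$\alpha=\pm1$, so $B$ is unipotent modulo $\ell$ and its order divides $\ell$.
Together with the hypothesis at $2$, this shows that the order modulo any
prime $\ell$ is at most $\ell$.

If $M\equiv I\pmod{\ell^j}$ with $j\ge1$, the binomial theorem gives
$M^\ell\equiv I\pmod{\ell^{j+1}}$. Hence the order of $B$ modulo $\ell^e$ is at
most $\ell^e$. The order modulo $m$ is the least common multiple of the orders
modulo the prime power factors of $m$, and so is at most $m$.
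\end{proof}

\begin{proposition}\label{Pshort}
Every orbit of $g$ in $(\F_q^\times)^2$ has at most $q-1$ points. Every other
forward orbit in $\F_q^2$ has at most two points.
\end{proposition}
\begin{proof}
A generator of $\F_q^\times$ identifies $(\F_q^\times)^2$ with
$(\Z/(q-1))^2$ and $g$ with $B$, so Lemma~\ref{Lorder} applies. A point with
$xy=0$ is sent to the fixed point $(0,0)$.
\end{proof}

\subsection{Shears modulo an integer}
Write $\tau(x,y,z)=(x+1,y,z)$ for the translation of $\A^{2d+1}$.

\begin{theorem}\label{Tcycles}
Let $A$ be a nonnegative integer matrix. For every $m\ge1$, every orbit of
$f_A$ in $(\Z/m)^{2d+1}$ has exactly $m$ points. Moreover, there is a single
bijection $\Phi$ of $\Z^{2d+1}$ that induces a bijection modulo every $m$ and
satisfies $f_A\circ\Phi=\Phi\circ\tau$.
\end{theorem}
\begin{proof}
For $j\in\Z$ put $S_j=K(j)$ if $j$ is even and $S_j=D(j)$ if $j$ is odd. Then
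$S_0$ is the identity and $S_{-j}=S_j^{-1}$. Regard the $S_j$ as permutations
of $(\Z/m)^{2d}$. In addition we then have $S_{j+2m}=S_j$, and $S_m$ is the
identity. Set
$$\Pi_a=S_{a+2m-1}\cdots S_{a+1}S_a.$$
For an integer $x$ and $w=(y,z)$, we have $f_A^m(x,w)=(x+m,\Pi_{2x}w)$ modulo
$m$. Since $\Pi_{a+1}=S_a\Pi_aS_a^{-1}$, all the $\Pi_a$ are conjugate. But
$$\Pi_{1-m}=S_m\,\bigl(S_{m-1}\cdots S_1\,S_0\,S_{-1}\cdots S_{1-m}\bigr)$$
is the identity, because the factors in parentheses cancel from the middle
outward. So $f_A^m$ is the identity modulo $m$. The first coordinate shows
that no orbit has fewer than $m$ points.

Now define $\Phi(x,w)=f_A^{\,x}(0,w)$ for $x\in\Z$ and $w\in\Z^{2d}$. Clearly
$f_A\circ\Phi=\Phi\circ\tau$. The first coordinate of $\Phi(x,w)$ is $x$. For
fixed $x$, the remaining coordinates are obtained from $w$ by a polynomial
automorphism over $\Z$. Thus $\Phi$ is bijective. Its value modulo $m$ depends
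only on $w$ modulo $m$ and, by the first part, only on $x$ modulo $m$. The
induced map modulo $m$ is bijective for the same reason as $\Phi$.
\end{proof}

\begin{remark}
Each coordinate of an integer orbit of $f_A$ is therefore a pseudo-polynomial
in the sense of Hall \cite{Hl}: its terms with indices $N$ and $N+m$ are
congruent modulo $m$.
\end{remark}

\section{Algebraic entropy}

The cancellation in Theorem~\ref{Tcycles} pairs a step of size $j$ with a step
of size $-j$. In the forward iterates over $\Z$ all coefficients are
nonnegative, and nothing cancels.

\begin{theorem}\label{Tentropy}
Let $A$ be a nonnegative integer matrix with no zero row, and let $\rho(A)$ be
its spectral radius. Then $h(f_A)=\log\rho(A)$.
\end{theorem}
\begin{proof}
Write $f_A^N=(x+N,Y_N,Z_N)$, so that
$$Z_{N+1}=Z_N+2(x+N)\,Y_N^A,\qquad Y_{N+1}=Y_N+(2x+2N+1)\,Z_{N+1}.$$
Let $u_N$ and $v_N$ be the vectors of total degrees of the entries of $Y_N$ and
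$Z_N$, and let $\one=(1,\dots,1)^T$. All coefficients are nonnegative, so
$$v_{N+1}=\max(v_N,\;Au_N+\one),\qquad u_{N+1}=\max(u_N,\;v_{N+1}+\one),$$
with maxima taken entrywise and $u_0=v_0=\one$. The vectors $u_N$ are
nondecreasing, and induction gives $v_{N+1}=Au_N+\one$ and
$u_{N+1}=Au_N+2\cdot\one$. Hence
$$u_N=A^N\one+2\sum_{j<N}A^j\one,$$
and $\deg f_A^N$ is the largest entry of $u_N$. If $\|\cdot\|$ denotes the
largest row sum, it follows that
$$\|A^N\|\le\deg f_A^N\le2\sum_{j\le N}\|A^j\|.$$
We have $\|A^N\|^{1/N}\to\rho(A)$, and $\rho(A)\ge1$ because $A\one\ge\one$.
The result follows.
\end{proof}

For $A=(2)$ the proof gives $\deg f^N=3\cdot2^N-2$.

\section{Counterexamples}

\subsection{The Hasse--Weil test}
\begin{theorem}\label{Tplane}
The symplectic birational map $g(x,y)=(x^{11}y^8,x^4y^3)$ passes the
Hasse--Weil test over every finite field. Its algebraic entropy is
$\log(7+4\sqrt3)$. Every infinite forward orbit in $(\C^\times)^2$ is Zariski
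dense, and $g$ has no integral.
\end{theorem}
\begin{proof}
The first assertion is Proposition~\ref{Pshort}, and the second follows from
\cite[Theorem 6.2]{HP}.

Suppose that an infinite forward orbit is not dense in the torus. By
Lemma~\ref{Lintegral}, its closure contains an irreducible curve that is
invariant under some $g^r$. Let $Q$ be an irreducible Laurent polynomial
defining the curve. It has at least two terms, and $Q\circ g^r$ is $Q$ times a
nonzero scalar multiple of a monomial. The finite set of differences between
exponent vectors of $Q$ is therefore invariant under $(B^T)^r$. It contains a
nonzero vector, which must be periodic under $B^T$. This is impossible, since
neither eigenvalue of $B$ is a root of unity.

The orbit of $(2,3)$ is infinite because its coordinates increase. By
Lemma~\ref{Lintegral} there is no integral.
\end{proof}

\subsection{Dense orbits for shears}
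To treat $f_A$ we need to rule out invariant hypersurfaces.

\begin{lemma}\label{Lcurve}
Let $L$ be a field with an automorphism $\sigma$, let $a,b\in L^\times$, and let
$k\ge2$. Let $\varphi$ be the automorphism of $L[y,z]$ that extends $\sigma$ and
satisfies
$$\varphi(z)=z+ay^k,\qquad\varphi(y)=y+b\,\varphi(z).$$
If $Q\in L[y,z]$ and $\varphi^r(Q)\in L^\times Q$ for some $r\ge1$, then
$Q\in L$.
\end{lemma}
\begin{proof}
For $j\in\Z$ put $y_j=\varphi^j(y)$, $a_j=\sigma^j(a)$ and $b_j=\sigma^j(b)$.
Then $\varphi^j(z)=(y_j-y_{j-1})/b_{j-1}$. Thus $L[y,z]$ is the polynomial ring
in $y_{-1}$ and $y_0$, and
\begin{equation}\label{Erel}
a_j\,y_j^k=\frac{y_{j+1}-y_j}{b_j}-\frac{y_j-y_{j-1}}{b_{j-1}}.
\end{equation}
We claim that the finite products $\prod_j y_j^{e_j}$ with $0\le e_j<k$ form an
$L$-basis of $L[y,z]$.

They span, since applying \eqref{Erel} to a formal monomial that contains
$y_j^k$ lowers its total degree. For independence, fix $M\ge1$ and consider the
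map $L[T_{-M},\dots,T_M]\to L[y,z]$ that sends $T_j$ to $y_j$. The relations
\eqref{Erel} with $|j|<M$ can be solved successively to express every $T_j$ as
a polynomial in $T_{-1}$ and $T_0$, so they generate the kernel. In a monomial
order refining total degree, their leading monomials are the $T_j^k$. These are
pairwise coprime, so by Buchberger's criterion the relations form a Gr\"obner
basis. Monomials with all exponents less than $k$ are therefore independent
modulo the kernel. As $M$ is arbitrary, the claim follows.

For $Q\notin L$, let $J(Q)$ be the largest index $j$ for which $y_j$ occurs in
the expansion of $Q$ in this basis. The map $\varphi$ shifts indices by one, so
$J(\varphi^r(Q))=J(Q)+r$. On the other hand, $J(cQ)=J(Q)$ for $c\in L^\times$.
\end{proof}

\begin{theorem}\label{Tdense}
Let $A$ be diagonal with entries $2\le k_1<\dots<k_d$. The forward $f_A$-orbit
of every point with positive integer coordinates is Zariski dense in
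$\A^{2d+1}$. In particular, $f_A$ has no integral.
\end{theorem}
\begin{proof}
Write $x_N$, $y_{i,N}$, $z_{i,N}$ for the coordinates of the $N$th point of the
orbit, and put $M_{i,N}=\max(y_{i,N},z_{i,N})$. The definition of $f_A$ gives
$$y_{i,N+1}\ge2\,y_{i,N}^{k_i},\qquad
M_{i,N+1}\le2(2x_N+1)^2M_{i,N}^{k_i}.$$
Since $x_N=x_0+N$, there are constants $c,C>0$ with
\begin{equation}\label{Egrowth}
c\,k_i^N\le\log y_{i,N}\le\log M_{i,N}\le C\,k_i^N\qquad(N\ge1).
\end{equation}

We use induction on $d$. Let $\beta$ denote the list of all coordinates other
than $y_d$ and $z_d$. These coordinates evolve on their own, and their orbit
$(\beta_N)$ is dense in $\A^{2d-1}$. For $d=1$ this is clear, and for $d>1$ it
is the induction hypothesis.

Suppose that the closure $W$ of the full orbit, taken over $\Q$, is a proper
subset. Consider a component of $W$ that is a hypersurface, with irreducible
equation $Q=0$. By Lemma~\ref{Lintegral}, $Q\circ f_A^r$ is a nonzero constant
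multiple of $Q$ for some $r\ge1$. Apply Lemma~\ref{Lcurve} with $L=\Q(\beta)$,
$a=2x$, $b=2x+1$, $k=k_d$, and $\varphi$ the pullback by $f_A$. It shows that
$Q$ involves only $\beta$. All other components of $W$ have dimension at most
$2d-1$. Hence no component dominates the $2d$-dimensional space with
coordinates $(\beta,y_d)$, and some nonzero polynomial
$$R=\sum_{i=0}^eR_i(\beta)\,y_d^{\,i},\qquad R_i\in\Z[\beta],\quad R_e\neq0,$$
vanishes on $W$.

By density, $R_e(\beta_N)$ is a nonzero integer for infinitely many $N$. This
forces $e\ge1$, and for those $N$ the usual bound on the roots of a polynomial
gives
$$y_{d,N}\le1+\max_i|R_i(\beta_N)|.$$
The logarithm of the right side is $O(\log N)$ if $d=1$, and is $O(k_{d-1}^N)$
by \eqref{Egrowth} if $d>1$. Either estimate contradicts the lower bound for
$y_{d,N}$ in \eqref{Egrowth}. So the orbit is dense, and
Lemma~\ref{Lintegral} excludes integrals.
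\end{proof}

\subsection{Complete cycle structures}
Recall that a \emph{Perron number} is a real algebraic integer $\lambda\ge1$
that strictly exceeds the moduli of its other conjugates.

\begin{theorem}\label{Tspace}
In each of the following cases there is a polynomial automorphism over $\Z$,
with Jacobian determinant $1$, that is conjugate to the translation $\tau$
modulo every integer and has the stated properties.
\begin{enumerate}
\item In dimension three: entropy $\log2$, a Zariski dense integer orbit, and
no integral. The map \eqref{Emain} is an example.
\item In any odd dimension $n\ge3$: arbitrarily large entropy, a Zariski dense
integer orbit, and no integral.
\item For any Perron number $\lambda$, in some dimension: entropy
$\log\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
Every $f_A$ is conjugate to $\tau$ modulo every integer, by
Theorem~\ref{Tcycles}. For (1) and (2), apply Theorems \ref{Tentropy} and
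\ref{Tdense} to diagonal matrices. For (3), use Lind's theorem \cite{L} that
every Perron number is the spectral radius of a primitive nonnegative integer
matrix. A primitive matrix has no zero row, so Theorem~\ref{Tentropy} applies.
\end{proof}

Since $\tau$ has zero entropy and $n-1$ independent integrals, this answers the
second part of Question~\ref{Qmain}.

\section{Polynomial automorphisms of the plane}

Dimension three cannot be lowered in Theorem~\ref{Tspace}. Let $f$ be a
polynomial automorphism of $\A^2$ over $\Q$. It permutes $\F_p^2$ for all large
primes $p$. Put
$$\nu_N=\limsup_{p\to\infty}\#\{\xi\in\F_p^2:f^N(\xi)=\xi\}.$$
Let $\nu_N^*=\nu_N$ if $0<\nu_N<\infty$, and let $\nu_N^*=1$ otherwise. These
numbers depend only on the cycle structures modulo primes.

\begin{theorem}\label{Trecover}
For every polynomial automorphism $f$ of $\A^2$ over $\Q$,
$$h(f)=\limsup_{N\to\infty}\frac1N\log\nu_N^*.$$
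\end{theorem}
\begin{proof}
Let $P_N$ be the set of fixed points of $f^N$ over $\overline\Q$. We first show
that $\nu_N=\#P_N$. A finite subset of $P_N$ is defined over a number field.
Infinitely many primes split completely in that field, and for all but
finitely many of them the subset reduces to distinct fixed points in $\F_p^2$.
So $\nu_N\ge\#P_N$.

For the reverse inequality we may assume that $P_N$ is finite. The reduced
coordinate ring of $P_N$ over $\Q$ has dimension $\#P_N$. After inverting a
suitable integer $M$, it comes from a free $\Z[1/M]$-algebra of that rank. A
power of the radical of the ideal of the fixed point equations lies in that
ideal. Hence, after enlarging $M$, distinct fixed points in $\F_p^2$ with
$p\nmid M$ give distinct homomorphisms from this algebra to $\F_p$. There are
at most $\#P_N$ such homomorphisms.

By Friedland and Milnor \cite{FM}, $f$ is conjugate over $\C$, by a polynomial
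automorphism, either to an elementary map or to a composition of generalized
H\'enon maps. In the first case the degrees of all iterates are bounded by some
$\Delta$, and $h(f)=0$. B\'ezout's theorem then gives $\#P_N\le\Delta^2$
whenever $P_N$ is finite, so the formula holds. In the second case
$h(f)=\log\delta$, where $\delta\ge2$ is the degree of the composition. Each
$P_N$ is finite, and $\#P_N/\delta^N\to1$ by Bedford, Lyubich and Smillie
\cite{BLS}. The formula holds again.
\end{proof}

\section{Comments and open questions}\label{Squestions}

Theorem~\ref{Trecover} detects entropy from the short cycles, whereas the
Hasse--Weil test looks at the longest ones. It therefore leaves the following
undecided.

\begin{question}
Does every H\'enon map over $\Q$ fail the Hasse--Weil test for infinitely many
primes?
\end{question}

For birational maps, points of indeterminacy and curves of periodic points
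complicate the count in Theorem~\ref{Trecover}.

\begin{question}
Do the cycle structures modulo primes determine the entropy of every birational
map of the plane over $\Q$?
\end{question}

The proof of Theorem~\ref{Tcycles} needs the orbit of $x$ to be symmetric under
$x\mapsto-x$. For odd $p$, the coset $x+\F_p$ has this symmetry only when
$x\in\F_p$. Extension fields may thus carry information that prime fields lack.

\begin{question}
Can a polynomial automorphism of positive entropy have the same cycle structure
as one of zero entropy over every finite field?
\end{question}

Finally, each $f_A$ has the translation $x\mapsto x+1$ as a factor, and its
entropy is created entirely in the fibers.

\begin{question}
Suppose that for every large prime $p$, all orbits of a polynomial automorphism
in $\F_p^n$ have length $p$. Must it have a translation of the line as a
rational factor?
\end{question}

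\end{document}
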